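# Exact Hartree–Fock Dynamics on the Infinite-Dimensional Grassmannian: Integrability Criterion and τ-Functions for the Lipkin–Meshkov–Glick Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nishiyama, da Providência, Providência, Cordeiro and Komatsu formulated a Hartree–Fock (HF) theory on an affine Kac–Moody algebra in terms of τ-functions. They treated the Lipkin–Meshkov–Glick (LMG) model to first order in Schur polynomials and left open the solution of its HF equation. We restore a Schwinger term missing from their density matrix and prove that the resulting equation has a unique global solution for every two-body interaction. We then determine exactly which quadratic quasi-spin Hamiltonians give an equation with higher polynomial symmetries: either the one-body term vanishes or the interaction is axially symmetric. The LMG model meets neither condition, and its only polynomial conserved densities are energy and momentum. For every nonzero coupling we nevertheless construct infinitely many exact non-stationary solutions and give their τ-functions as explicit Wronskians.

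## 1 Introduction

### 1.1 Historical background on HF theory on an affine algebra

By the Thouless theorem [2], the Slater determinants of a finite fermion system form a Grassmannian. The τ-functions of the KP hierarchy form an infinite-dimensional one [3, 4], and D'Ariano and Rasetti [5] related them to coherent states. Komatsu and Nishiyama [6] began to transfer the time-dependent HF theory to the infinite-dimensional Fock space $F_\infty$. This programme was developed in [1] and taken up again in [7]. Bettelheim, Abanov and Wiegmann [8] obtained Hirota equations for the real-time dynamics of a free Fermi gas, where no self-consistency is involved.

The central result of [1] is an HF equation for a τ-function depending on an evolution parameter $\upsilon$. It is illustrated there with the LMG model [9], for which the HF operator and the τ-function are expanded to first order. Solving the equation and finding its soliton solutions are posed as open problems in [1, Section 5.7]. To our knowledge they have remained open.

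### 1.2 Viewpoint of symmetry of the HF equation

Every Slater determinant obeys the Plücker relations, whatever the Hamiltonian. These relations therefore cannot tell whether the $\upsilon$-evolution is a soliton flow. We study that evolution itself, in three steps.

The first step is to find the exact equation. The density matrix used in [1] lacks a Schwinger term. When this term is included, the HF equation reduces to a closed hyperbolic system on the circle. We prove its global solvability for all interactions and all smooth data (Theorem 1). The Schwinger term is classical [10, 11], and the estimate adapts an idea of Tartar (see [12]).

The second step, which gives our main result, is to decide when this system is integrable. For a quasi-spin Hamiltonian it reads

$$u_\upsilon=\Omega_\theta+\Omega\times u,\qquad \Omega=Cu+b,\qquad C=\operatorname{diag}(c_1,c_2,c_3),\qquad u,b\in\mathbb R^3, \tag{1.1}$$

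where $b$ comes from the one-body term and $C$ from the interaction. We prove that higher polynomial symmetries and conservation laws exist if and only if

$$(c_1-c_2)(c_2-c_3)(c_3-c_1)\,b=0 \tag{1.2}$$

(Theorem 2). In contrast, the $\theta$-independent solutions obey the Zhukovsky–Volterra gyrostat equation, which is integrable for all $C$ and $b$ [13]. The cases satisfying (1.2) turn out to be known soliton equations [14, 15]. What is new is that there are no others, at any order. The proof uses the symbolic method [16] and the canonical densities of the symmetry approach [17].

The third step is to solve the LMG equation, which violates (1.2). We show that a wave of the random phase approximation (RPA) becomes an exact solution at one particular finite amplitude, and we compute its τ-function to all orders (Theorem 3).

Sections 2, 3 and 4 carry out these steps. Section 5 lists remaining problems. Two longer calculations are placed in Appendices A and B.

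## 2 HF equation on $F_\infty$

### 2.1 Introduction

Consider $n$ single-particle states and put $z=e^{i\theta}$. As in [1, Appendix C], the fermion $\psi_{nr+\alpha}$ creates the vector $z^{-r}e_\alpha\in L^2(S^1,\mathbb C^n)$. In $|\mathrm{Vac}\rangle$ the states with $r\le-1$ are filled, and in $|M\rangle$ those with $nr+\alpha\le M$.

We describe a Slater determinant by the orthogonal projection $P$ onto its occupied subspace, and write $P_0$ for that of $|\mathrm{Vac}\rangle$. Let $\mathrm{Gr}_\infty$ be the set of $P$ for which $P-P_0$ has a smooth kernel with respect to $d\theta'/2\pi$. The normal-ordered density matrix is

$$W(\theta)=(P-P_0)(\theta,\theta). \tag{2.1}$$

We use the Hamiltonian selected in [1, Section 3.3], namely the zero Laurent mode of a two-body Hamiltonian, normal-ordered with respect to $|\mathrm{Vac}\rangle$. By Wick's theorem its expectation value is

$$\mathcal E=\oint\frac{d\theta}{2\pi}\operatorname{tr}\Big(hW+\tfrac12W\,\mathcal VW\Big),\qquad(\mathcal VW)_{\alpha\beta}=[\alpha\beta|\gamma\delta]W_{\delta\gamma}.$$

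Here $h$ is Hermitian, and $\mathcal V$ is symmetric for the trace form on Hermitian matrices. We have $\delta\mathcal E=\operatorname{Tr}(\mathcal F\,\delta P)$, where $\mathcal F=h+\mathcal VW(\theta)$ acts by multiplication. The HF equation is therefore

$$i\partial_\upsilon P=[\mathcal F,P]. \tag{2.2}$$

A solution is understood to have a kernel $P-P_0$ that is smooth in $(\theta,\theta',\upsilon)$. The term $\omega_c z\partial_z$ in the covariant derivative of [1] is removed by the shift $\theta\to\theta+\omega_c\upsilon$, so we omit it.

### 2.2 Density matrix and Schwinger term

The kernel of $P_0$ is $\sum_{j\ge1}e^{ij(\theta-\theta')}$. For a smooth loop $g$ in $U(n)$, the operator $gP_0g^\dagger-P_0$ thus has the kernel

$$\big(g(\theta)g(\theta')^\dagger-1\big)\,\frac{e^{i(\theta-\theta')}}{1-e^{i(\theta-\theta')}}.$$

This is smooth, and its diagonal value is $ig_\theta g^\dagger$. Hence $P\mapsto gPg^\dagger$ preserves $\mathrm{Gr}_\infty$ and acts on densities by

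$$W\longmapsto gWg^\dagger+ig_\theta g^\dagger. \tag{2.3}$$

This is the coadjoint action of the centrally extended loop group [10, 11].

Only the first term of (2.3) appears in [1, Section 3.3]. A simple example shows that the second is needed. Take $n=2$ and apply $g=\operatorname{diag}(z^{-1},z)$ to $|1\rangle$. Relative to $|\mathrm{Vac}\rangle$, the new state has two particles in the first level and one hole in the second. So $W=\operatorname{diag}(2,-1)$, as (2.3) gives, while the first term alone gives $\operatorname{diag}(1,0)$.

### 2.3 Closed equation and its global solution

Let $P$ solve (2.2), and define a loop by the pointwise linear equation

$$ig_\upsilon=\mathcal Fg,\qquad g|_{\upsilon=0}=1. \tag{2.4}$$

Then $g^\dagger Pg$ is constant, so $P=gP(0)g^\dagger$. Differentiating (2.3) in $\upsilon$, we get

$$W_\upsilon=\mathcal F_\theta+i[W,\mathcal F],\qquad\mathcal F=h+\mathcal VW. \tag{2.5}$$

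In Appendix A we prove that (2.5) has a unique global smooth solution for any smooth Hermitian initial value.

Conversely, take the solution $W$ whose initial value is the density of $P(0)$, and define $g$ by (2.4). The density $\widetilde W$ of $gP(0)g^\dagger$ obeys $\widetilde W_\upsilon=\mathcal F_\theta+i[\widetilde W,\mathcal F]$. This is a linear ordinary differential equation which $W$ also satisfies, with the same initial value. Thus $\widetilde W=W$, and (2.2) holds. We have proved the following.

**Theorem 1.** *For every $h$, $\mathcal V$ and $P(0)\in\mathrm{Gr}_\infty$, the HF equation (2.2) has a unique solution for all $\upsilon\in\mathbb R$. It is $P=gP(0)g^\dagger$, where $W$ solves (2.5) and $g$ solves (2.4).*

Write $\mathcal F=\sum_r\mathcal F_rz^r$. Smooth loops act projectively on $F_\infty$ [10], and the generator belonging to $\mathcal F$ is

$$\widehat{\mathcal F}=\sum_{r,s}(\mathcal F_r)_{\alpha\beta}:\!\psi_{n(s-r)+\alpha}\psi^*_{ns+\beta}\!:.$$

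With a suitable phase, the Slater determinant $\Psi$ of $P$ therefore satisfies $i\Psi_\upsilon=\widehat{\mathcal F}\Psi$. If its charge is $M$, its τ-function is

$$\tau(x;\upsilon)=\langle M|e^{H(x)}|\Psi(\upsilon)\rangle,\qquad H(x)=\sum_{j\ge1}x_j\Lambda_j,\qquad\Lambda_j=\sum_i\psi_i\psi^*_{i+j}. \tag{2.6}$$

This function obeys the Hirota equations in $x$ [3]. In $\upsilon$ it obeys the τ-functional HF equation of [1, Section 3.4], with the exact density (2.1).

### 2.4 Summary and discussions

Without the Schwinger term, $\mathcal F_\theta$ would be absent from (2.5). There would then be one independent finite-dimensional HF equation at each point of $S^1$. The exact equation couples these points, and its integrability must be examined anew.

## 3 Integrability condition for quasi-spin Hamiltonians

### 3.1 Introduction

Take two $N$-fold degenerate levels, with $n=2N$ and $N\ge2$. Let $K_i$ be the one-body operator with matrix $\frac12\sigma_i\otimes1_N$. After a constant rotation, a normal-ordered quadratic quasi-spin Hamiltonian has the form $\sum b_iK_i+\frac12\sum\gamma_i:\!K_i^2\!:$.

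As in [1], we consider the invariant sector

$$W=w\otimes1_N,\qquad w=w_0+\tfrac12u\cdot\sigma.$$

The direct and exchange terms give

$$\langle:\!K_i^2\!:\rangle=\tfrac14N^2u_i^2-\tfrac14N\big(2w_0^2+u_i^2-\tfrac12|u|^2\big).$$

Hence the traceless part of $\mathcal F$ is $\frac12\Omega\cdot\sigma\otimes1_N$, with

$$\Omega=Cu+b,\qquad c_i=\tfrac12(N-1)\gamma_i+\tfrac14(\gamma_1+\gamma_2+\gamma_3).$$

In (2.5), $w_0$ obeys a separate linear transport equation and $u$ obeys (1.1). The LMG Hamiltonian is $-\varepsilon K_3-V(K_1^2-K_2^2)$, which gives

$$C=\operatorname{diag}(-\kappa,\kappa,0),\qquad b=(0,0,-\varepsilon),\qquad\kappa=(N-1)V. \tag{3.1}$$

Write $\partial=\partial_\theta$ and $D_i=\partial_\upsilon-c_i\partial$. Then (1.1) is

$$D_iu_i=f_i(u),\qquad f_1=(c_2-c_3)u_2u_3+b_2u_3-b_3u_2\quad\text{and cyclically}. \tag{3.2}$$

The Jacobian $J_{ij}=\partial f_i/\partial u_j$ has zero diagonal.

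Let $\mathcal A$ be the algebra of polynomials in the $\partial^ju_i$, with constant coefficients. We give $\partial^ju_i$ the weight $j+1$. The weight of a polynomial is the largest weight of its monomials. We use two standard notions:

(i) A *symmetry* is a $Q\in\mathcal A^3$ with $Q_\upsilon=C\partial Q+JQ$.

(ii) A *conserved density* is a $\rho\in\mathcal A$ with $\rho_\upsilon\in\partial\mathcal A$, taken modulo constants and total derivatives.

Equation (1.1) is Hamiltonian for the affine Lie–Poisson operator $\mathcal PX=\partial X+X\times u$. Each conserved density therefore gives a symmetry $\mathcal P(\delta\rho/\delta u)$ [18, Chapter 7].

This map is injective. Indeed, if $\mathcal PX=0$, comparison of the highest derivatives shows that $X$ is constant, and then $X\times u=0$ gives $X=0$. The momentum and energy densities

$$\rho_{\rm P}=\tfrac12|u|^2,\qquad\rho_{\rm E}=\tfrac12u\cdot Cu+b\cdot u \tag{3.3}$$

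are mapped to $u_\theta$ and $u_\upsilon$.

### 3.2 Integrable cases

Condition (1.2) covers three cases.

(i) *Isotropic interaction.* If $C$ is scalar, (1.1) is linear and every $|\partial^ju|^2$ is a conserved density.

(ii) *Distinct $c_i$ and $b=0$.* Let $\hat u$ be the matrix of $X\mapsto u\times X$. Equation (1.1) is the compatibility condition of

$$\phi_\theta=(\lambda C+\hat u)\phi,\qquad\phi_\upsilon=\big(-\lambda\operatorname{diag}(c_2c_3,c_3c_1,c_1c_2)+\hat\Omega\big)\phi.$$

This is the real three-wave system of Zakharov and Manakov [14].

The Riccati equations for $\phi_j/\phi_1$, $j=2,3$, have a unique formal solution in negative powers of $\lambda$. Its $\lambda^{-r}$ coefficient has linear part $-(c_j-c_1)^{-r}\partial^{r-1}\hat u_{j1}$. The $\lambda^{-r}$ coefficient of $\partial\log\phi_1$ is then a conserved density of weight $r+1$, with quadratic part

$$(c_2-c_1)^{-r}u_3\partial^{r-1}u_3+(c_3-c_1)^{-r}u_2\partial^{r-1}u_2.$$

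For odd $r$ this is not a total derivative.

(iii) *Axially symmetric interaction and arbitrary $b$.* By a rotation and a uniform motion in $\theta$ we arrange $c_1=c_2=0$, $c_3=c\ne0$ and $b_2=0$. Put

$$E=cu_3+b_3,\qquad X=b_1(cu_1-b_1),\qquad Y=cb_1u_2,\qquad\beta=b_1^2b_3.$$

Then (1.1) gives

$$D_3E=Y,\qquad X_\upsilon=-EY,\qquad Y_\upsilon=EX+\beta.$$

These equations are equivalent to $D_3\mathcal U-\mathcal M_\upsilon+\mathcal U\times\mathcal M=0$, where

$$\mathcal U=(\lambda,0,E),\qquad\mathcal M=(-X/\lambda,\,-Y/\lambda,\,\beta/\lambda^2).$$

For $b_1\neq0$ this is a negative flow of the mKdV hierarchy. It is of sine-Gordon type if $\beta=0$, and of the even type of Gomes et al. [15] otherwise.

Let $\Gamma=\sum_{r\ge1}\Gamma_r\lambda^{-r}$ solve the associated Riccati equation $\Gamma_\upsilon=i\lambda\Gamma+\frac12E(1+\Gamma^2)$. Compatibility gives

$$D_3(E\Gamma)=i\partial_\upsilon\big[\mathcal M_1+(\mathcal M_2-i\mathcal M_3)\Gamma\big].$$

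Thus $E\Gamma_r+iY\Gamma_{r-1}-\beta\Gamma_{r-2}$ is a conserved density for $r\ge3$. Its part of weight $r+1$ comes from $E\Gamma_r$ on replacing $\partial_\upsilon$ by $c\partial$ and $E$ by $cu_3$. The quadratic term of that part is a nonzero multiple of $u_3\partial^{r-1}u_3$, which is again nontrivial for odd $r$.

In each case there are nontrivial conserved densities of unbounded weight.

### 3.3 Absence of higher symmetries in the remaining cases

Assume now that the $c_i$ are distinct and $b\ne0$. Let $Q\ne0$ be a symmetry of weight $k+1$.

*The leading term.* The part of $Q$ of top weight is a symmetry of (3.2) with $b=0$. Decompose this part by polynomial degree as $Q^{(d)}+Q^{(d+1)}+\cdots$, with $Q^{(d)}\ne0$. No nonzero constant vector is annihilated by $J(u)$ for all $u$, so $d\ge1$.

Let $D^0$ be the $\upsilon$-derivative along the linear flow $u_\upsilon=Cu_\theta$. In the symbolic representation [16], the derivatives acting on the factors $u_{i_1},\dots,u_{i_d}$ of a monomial become variables $\xi_1,\dots,\xi_d$, symmetrized among equal components. The operator $D^0-c_i\partial$ becomes multiplication by $\sum_l(c_{i_l}-c_i)\xi_l$.

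In degree $d$ the symmetry condition is $(D^0-c_i\partial)Q_i^{(d)}=0$. It forces $Q^{(d)}_i$ to involve only $u_i$ and its derivatives. In degree $d+1$ its first component is

$$\frac{(D^0-c_1\partial)Q_1^{(d+1)}}{c_2-c_3}+\sum_j\frac{\partial Q_1^{(d)}}{\partial(\partial^ju_1)}\,\partial^j(u_2u_3)=u_3Q_2^{(d)}+u_2Q_3^{(d)}. \tag{3.4}$$

Select the terms with one factor $u_2$, one factor $u_3$ and $d-1$ factors $u_1$. Assign the values $(c_3-c_1)\xi$ and $(c_1-c_2)\xi$ to the variables of $u_2$ and $u_3$. The first term of (3.4) then vanishes.

If $d\ge2$, the right-hand side contains no terms of this type. The symbol of $Q_1^{(d)}$ must then vanish at every point $((c_3-c_2)\xi,\xi_2,\dots,\xi_d)$, so $Q_1^{(d)}=0$. The same argument applies to the other components, which contradicts $Q^{(d)}\ne0$.

Hence $d=1$ and $Q_i^{(1)}=s_i\partial^ku_i$, with constants $s_i$ not all zero. Equation (3.4) now yields

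$$s_1(c_3-c_2)^k=s_2(c_3-c_1)^k+s_3(c_1-c_2)^k. \tag{3.5}$$

In particular, *at least two of the $s_i$ are nonzero.*

*The obstruction.* Suppose $k\ge2$ and $s_1\ne0$. We show in Appendix B that there is then a $\sigma\in\mathcal A$ of weight at most 2 with

$$D_1\sigma=\partial r_1,\qquad r_1=\frac{J_{12}J_{21}}{c_1-c_2}+\frac{J_{13}J_{31}}{c_1-c_3}. \tag{3.6}$$

From (3.2),

$$\begin{aligned}J_{12}J_{21}&=(c_2-c_3)(c_3-c_1)u_3^2+b_3(c_1+c_2-2c_3)u_3-b_3^2,\\ J_{13}J_{31}&=(c_2-c_3)(c_1-c_2)u_2^2+b_2(c_1-2c_2+c_3)u_2-b_2^2.\end{aligned} \tag{3.7}$$

Write $\sigma=\sigma_0(u)+\sum a_i\partial u_i$, with $\sigma_0$ of degree at most 2. The second derivatives in (3.6) give $a_2=a_3=0$. The remaining terms give

$$(c_j-c_1)\frac{\partial\sigma_0}{\partial u_j}=\frac{\partial(r_1-a_1f_1)}{\partial u_j}\quad(j=2,3),\qquad f\cdot\nabla\sigma_0=0.$$

The two resulting values of $\partial^2\sigma_0/\partial u_2\partial u_3$ agree only if $a_1=0$. Consequently

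$$I=(c_1-c_2)(c_3-c_1)\sigma_0=J_{12}J_{21}+J_{13}J_{31}+(\text{a polynomial in }u_1\text{ of degree}\le2)$$

satisfies $f\cdot\nabla I=0$.

Write $I=\sum(\frac12m_iu_i^2+l_iu_i)+\text{const}$. The cubic term of $f\cdot\nabla I$ gives

$$m_1(c_2-c_3)+m_2(c_3-c_1)+m_3(c_1-c_2)=0,$$

so $m_i=\alpha+\gamma c_i$ for some $\alpha,\gamma$. Both functions (3.3) are annihilated by $f\cdot\nabla$. Subtracting $\alpha\rho_{\rm P}+\gamma\rho_{\rm E}$ from $I$, we obtain $(l-\gamma b)\cdot f=0$. The quadratic terms of this identity give $l=\gamma b$.

By (3.7), $\gamma=(m_2-m_3)/(c_2-c_3)=2(2c_1-c_2-c_3)$. Therefore

$$0=l_3-\gamma b_3=3b_3(c_2-c_1),\qquad0=l_2-\gamma b_2=3b_2(c_3-c_1).$$

Thus $s_1\ne0$ forces $b$ to lie on the first axis. By cyclic permutation, $s_i\ne0$ forces $b$ to lie on the $i$-th axis. Since two of the $s_i$ are nonzero, $b=0$, a contradiction. Hence $k\le1$.

*The low weights.* For $k=0$, equation (3.5) and its cyclic permutations give $s=0$, which is impossible. For $k=1$, (3.5) says that $s_i$ is an affine function of $c_i$. Subtracting a combination of $u_\theta$ and $u_\upsilon$ then removes the linear terms of weight 2. By the first step the remainder has weight at most 1, so it vanishes.

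Together with Section 3.2 and the injectivity of $\rho\mapsto\mathcal P(\delta\rho/\delta u)$, this proves our main result.

**Theorem 2.** *Let $C$ be real and diagonal, and let $b\in\mathbb R^3$.*

(i) *If $(c_1-c_2)(c_2-c_3)(c_3-c_1)b=0$, the HF equation (1.1) has infinitely many linearly independent polynomial conserved densities and symmetries.*

(ii) *Otherwise every polynomial symmetry is a linear combination of $u_\theta$ and $u_\upsilon$, and every polynomial conserved density is a linear combination of $\rho_{\rm P}$ and $\rho_{\rm E}$.*

### 3.4 Summary and discussions

By (3.1), the LMG model belongs to case (ii) whenever $\varepsilon V\ne0$. Its finite-dimensional HF equation is integrable, but its HF equation on $F_\infty$ belongs to no polynomial soliton hierarchy. The correspondence between HF theory and soliton theory found in [1] thus holds for the states in all cases, and for the dynamics only under (1.2).

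Quantum counterparts of two integrable cases have been studied. Lacroix and Molines [19] construct $SU(2)$-invariant local charges in the current algebra. An axial interaction with a transverse field appears in the chiral sine-Gordon model of Naud, Pryadko and Sondhi [20].

## 4 Exact τ-functions for the infinite-dimensional LMG model

### 4.1 Introduction

We take (3.1) with $\varepsilon,\kappa>0$; both signs can be changed by constant rotations. Let $H_+$ be the closed span of $1,z,z^2,\dots$. For an integer $m\ge1$, let $P^{(m)}$ project onto

$$\big(z^{1-m}H_+\oplus zH_+\big)\otimes\mathbb C^N.$$

This stationary state has $w=\operatorname{diag}(m,0)$. For $m=1$ it is the reference state $|N\rangle$ of [1]. Linearizing (1.1) about it gives the RPA frequency at wave number $k$,

$$\omega=\sqrt{\varepsilon^2+\kappa^2(k^2-m^2)}. \tag{4.1}$$

From now on $k$ and $m$ are integers with $k\ge m>\varepsilon/\kappa$.

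### 4.2 RPA wave of finite amplitude

Consider the Thouless transformation

$$g=\frac1{\sqrt{1+|p|^2}}\begin{pmatrix}1&-\bar p\\p&1\end{pmatrix},\qquad p=A\cos(k\theta-\omega\upsilon)+iB\sin(k\theta-\omega\upsilon), \tag{4.2}$$

acting as $g\otimes1_N$, and put $P=gP^{(m)}g^\dagger$. Define the unit vector $\eta$ by $g\sigma_3g^\dagger=\eta\cdot\sigma$. With $\Delta=1+|p|^2$, formula (2.3) gives $w_0=m/2$ and

$$\begin{aligned}\eta_1+i\eta_2&=\frac{2p}{\Delta},&\eta_3&=\frac{1-|p|^2}{\Delta},\\ u_1+iu_2&=\frac{2(mp+ip_\theta)}{\Delta},&\qquad u_3&=\frac{m(1-|p|^2)+2kAB}{\Delta}.\end{aligned}$$

Suppose that

$$k\Omega+\omega u=(k\varepsilon+m\omega)\,\eta. \tag{4.3}$$

For the LMG model $\mathcal F=\frac12\Omega\cdot\sigma$, so (4.3) makes $g^\dagger(k\mathcal F+\omega w)g$ a constant diagonal matrix. Also

$$ig_\upsilon g^\dagger=-\frac\omega k\,ig_\theta g^\dagger=-\frac\omega k\big(w-g\operatorname{diag}(m,0)g^\dagger\big).$$

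It follows that $g^\dagger(\mathcal F-ig_\upsilon g^\dagger)g$ is constant and diagonal. It therefore commutes with $P^{(m)}$, and $P$ solves (2.2).

After multiplication by $\Delta$, the three components of (4.3) reduce to

$$(\kappa k-\omega)B=(\kappa m+\varepsilon)A,\qquad(\kappa m-\varepsilon)B=(\kappa k+\omega)A,\qquad\omega AB=\varepsilon.$$

The first two are the RPA equations, and they are compatible by (4.1). The third fixes the amplitude. All three hold for

$$A=\sqrt{\frac\varepsilon\omega\,\frac{\kappa m-\varepsilon}{\kappa k+\omega}},\qquad B=\sqrt{\frac\varepsilon\omega\,\frac{\kappa k+\omega}{\kappa m-\varepsilon}},\qquad0<A<B. \tag{4.4}$$

### 4.3 Representation in terms of Schur polynomials

Put $Z=z^ke^{-i\omega\upsilon}$. On $S^1$ the functions $p$ and $\bar p$ coincide with the Laurent polynomials

$$p(z)=\tfrac{A+B}2Z+\tfrac{A-B}2Z^{-1},\qquad p^\sharp(z)=\tfrac{A+B}2Z^{-1}+\tfrac{A-B}2Z.$$

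The function $\Delta=1+pp^\sharp$ is a positive constant times $(1-qZ^2)(1-qZ^{-2})$, where

$$q=\frac{\sqrt{1+B^2}-\sqrt{1+A^2}}{\sqrt{1+B^2}+\sqrt{1+A^2}}\in(0,1).$$

Its zeros in the unit disc are

$$z_l=q^{1/(2k)}e^{i(\pi l+\omega\upsilon)/k},\qquad l=1,\dots,2k. \tag{4.5}$$

At these points $p(z_l)=(-1)^lp_*$, with the constant

$$p_*=\tfrac{A+B}2q^{1/2}+\tfrac{A-B}2q^{-1/2}.$$

The occupied subspace is $\mathcal L\otimes\mathbb C^N$, where $\mathcal L=g(z^{1-m}H_+\oplus zH_+)$. Since $(1-qZ^2)^{\pm1/2}$ preserves $H_+$,

$$\mathcal L=\prod_{l}(1-z_l/z)^{1/2}\,\mathcal L_1,\qquad\mathcal L_1=\{\phi:\ \phi_1+p^\sharp\phi_2\in z^{1-m}H_+,\ \ \phi_2-p\phi_1\in zH_+\}. \tag{4.6}$$

The space $\mathcal L_1$ contains $z^{k+1}(H_+\oplus H_+)$ and the vectors

$$\frac{z^{k+1}}{z-z_l}\binom1{(-1)^lp_*}\quad(1\le l\le2k),\qquad z^{k-j}\binom01\quad(0\le j<m). \tag{4.7}$$

For the first family this follows from $\Delta(z_l)=0$, and for the second from $k\ge m$.

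The vectors (4.7) are independent modulo $z^{k+1}(H_+\oplus H_+)$. Together with that space they span a subspace of relative dimension $m$ with respect to $z(H_+\oplus H_+)$. The space $\mathcal L_1$ has the same relative dimension, because $\det g=1$ and the scalar factor in (4.6) has winding number zero. The two spaces therefore coincide.

Define the Schur polynomials by $\exp\sum_jx_j\zeta^j=\sum_jS_j(x)\zeta^j$. Then

$$e^{H(x)}\psi_je^{-H(x)}=\sum_{i\ge0}S_i\,\psi_{j-i},\qquad\partial_{x_1}S_j=S_{j-1}.$$

Consider a state obtained by applying finitely many operators $\sum_{j>L}\varphi_j\psi_j$ to $|L\rangle$. By these relations its τ-function is, up to sign, the $x_1$-Wronskian of the functions $\sum_j\varphi_jS_{j-L-1}$.

In our case $L=-nk$. Expanding (4.7) in powers of $z^{-1}$ gives, for $a=1,\dots,N$, the polynomials $S_{nj+N+a-1}$ and the functions

$$\begin{aligned}y_{la}&=\sum_{i\ge0}z_l^{\,i}\big[S_{ni+a-1}+(-1)^lp_*S_{ni+N+a-1}\big]\\&=\frac1n\sum_{\zeta^n=z_l}\zeta^{1-a}\big[1+(-1)^lp_*\zeta^{-N}\big]\exp\sum_jx_j\zeta^j.\end{aligned} \tag{4.8}$$

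It remains to include the scalar factor in (4.6). Multiplication by $z^{-r}$ corresponds to $\Lambda_{-nr}$, which acts on τ-functions as $nr\,x_{nr}$. The factor therefore multiplies τ by $\exp(-N\sum_{l,r}z_l^rx_{nr})$.

Each $y_{la}$ depends on the $x_{nr}$ only through the factor $\exp\sum_rz_l^rx_{nr}$, so these exponentials cancel. Unitriangular row operations remove the $x_{nr}$ from the polynomial rows. We arrive at the following result.

**Theorem 3.** *Let $\varepsilon,\kappa>0$, and let $k\ge m>\varepsilon/\kappa$ be integers. Then (4.1), (4.2) and (4.4) define an exact non-stationary solution of the HF equation of the LMG model on $F_\infty$. Up to a factor depending only on $\upsilon$, its τ-function is the Wronskian of order $N(2k+m)$,*

$$\tau(x;\upsilon)=\operatorname{Wr}_{x_1}\big(\{y_{la}\},\{S_{nj+N+a-1}\}\big)\Big|_{x_n=x_{2n}=\cdots=0}, \tag{4.9}$$

*where $n=2N$, $1\le l\le2k$, $0\le j<m$ and $1\le a\le N$.*

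### 4.4 Summary and discussions

Let $\chi=\kappa/\varepsilon$ be the usual LMG coupling. For $\chi>1$ we may take $k=m=1$. The solution is then built on $|N\rangle$, with

$$p=\sqrt{\frac{\chi-1}{\chi+1}}\,\cos(\theta-\varepsilon\upsilon)+i\sqrt{\frac{\chi+1}{\chi-1}}\,\sin(\theta-\varepsilon\upsilon).$$

For any $\chi>0$ we may choose $m$ odd and multiply the occupied subspace by $z^{(m-1)/2}$. This leaves $\mathcal F$ unchanged and places the solution on the $SU(2)$ loop orbit of $|N\rangle$. That orbit, the one considered in [1], thus carries infinitely many exact solutions at every coupling.

In (4.9), $\upsilon$ enters only through the soliton parameters $\zeta$, which satisfy $\zeta^{2kn}=qe^{2i\omega\upsilon}$. For these solutions the collective motion is a rigid rotation of the spectral parameters. This gives an explicit instance of the relation anticipated in [1, Section 6].

## 5 Summary and future problems

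In Section 2 we obtained the exact HF equation on $\mathrm{Gr}_\infty$ and proved its global solvability. In Section 3 we found the necessary and sufficient condition (1.2) for its quasi-spin reduction to have a polynomial hierarchy. In Section 4 we replaced the first-order LMG τ-function of [1] by exact self-consistent ones.

The following questions are not settled here.

(i) Theorem 2 concerns local polynomial quantities in the sector $W=w\otimes1_N$. It does not exclude non-polynomial or nonlocal conserved quantities. For example, the spectrum of the monodromy of $i\partial_\theta-W$ is always conserved.

(ii) The analogue of (1.2) for general $u(n)$ Hamiltonians remains to be found.

(iii) We have not examined the stability of the solutions in Theorem 3.

(iv) We have used the zero-mode Hamiltonian of [1, Section 3.3]. The operator of [1, Section 5.4], in which each current is summed over all Laurent modes, is divergent and requires a separate treatment.

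## Appendix A. Global existence for equation (2.5)

Choose an orthonormal basis $X_i$ of Hermitian matrices with $\mathcal VX_i=c_iX_i$, and write $W=\sum u_iX_i$. We have

$$[W,\mathcal VW]=\sum_{j<l}(c_l-c_j)u_ju_l[X_j,X_l].$$

Hence (2.5) takes the form

$$(\partial_\upsilon-c_i\partial_\theta)u_i=f_i(u),\qquad|f_i|\le K\Big(|u|+\sum_{c_j\ne c_l}|u_ju_l|\Big). \tag{A.1}$$

Here and below $K$ denotes constants depending only on $h$ and $\mathcal V$. Only waves of different speeds interact quadratically. This is the condition under which Tartar proved global existence for small $L^1$ data on the line [12].

Picard iteration along characteristics gives a unique local smooth solution. It continues as long as $u$ stays bounded, because the differentiated equations are linear in their highest derivatives.

The norm $R=\|u\|_{L^2}$ is conserved. Indeed, $\operatorname{tr}(W[W,\mathcal F])=0$ and $\operatorname{tr}(W\mathcal VW_\theta)$ is a total derivative. We may assume $R>0$.

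Take $T$ within the interval of existence, with $T\max|c_j-c_l|\le2\pi$. Put

$$U_i(y)=|u_i(y,0)|+\int_0^T|f_i|(y-c_is,s)\,ds,\qquad\mathcal N(T)=\max_i\|U_i\|_{L^2}.$$

Then $|u_i(\theta,\upsilon)|\le U_i(\theta+c_i\upsilon)$ for $0\le\upsilon\le T$. For $c_j\ne c_l$, a change of variables gives

$$\|u_ju_l\|_{L^2(S^1\times[0,T])}\le|c_j-c_l|^{-1/2}\mathcal N^2.$$

By (A.1) and the Minkowski and Cauchy–Schwarz inequalities,

$$\mathcal N\le R+K\big(TR+T^{1/2}\mathcal N^2\big).$$

Since $\mathcal N$ is continuous and $\mathcal N(0)\le R$, we get $\mathcal N\le2R$ for $T\le T_*$. The time $T_*>0$ depends only on $R$, $h$ and $\mathcal V$.

In each product $u_ju_l$ in (A.1), at least one factor, say $u_j$, has speed different from $c_i$. Along an $i$-th characteristic,

$$\int_0^T|u_j(y-c_is,s)|\,ds\le T^{1/2}|c_j-c_i|^{-1/2}\mathcal N.$$

Thus $\mathcal S=\sup_{S^1\times[0,T]}\max_i|u_i|$ satisfies

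$$\mathcal S\le\max_i\|u_i(\cdot,0)\|_\infty+K(T+T^{1/2}R)\,\mathcal S.$$

After decreasing $T_*$, again only in terms of $R$, $h$ and $\mathcal V$, the supremum norm at most doubles in time $T_*$. As $R$ is conserved, this bound can be iterated with the same $T_*$, forwards and backwards. The solution is therefore global.

## Appendix B. Calculation of the leading coefficients of a symmetry

Let $Q$ be as in Section 3.3, with $k\ge2$. Write its linearization as

$$\ell=R_0\partial^k+R_1\partial^{k-1}+R_2\partial^{k-2}+\cdots.$$

The entries of $R_j$ have weight at most $j$, and $R_0=\operatorname{diag}(s_i)$. Linearizing $Q_\upsilon=C\partial Q+JQ$ gives

$$\ell_\upsilon=[C\partial+J,\ell]+\sum_lQ_l\frac{\partial J}{\partial u_l}.$$

The last term has order zero and zero diagonal. The coefficients of $\partial^k$ and $\partial^{k-1}$, and the diagonal of the coefficient of $\partial^{k-2}$, give

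$$[C,R_1]+[J,R_0]=0, \tag{B.1}$$

$$\partial_\upsilon R_1-C\,\partial R_1=[C,R_2]+[J,R_1]-kR_0\,\partial J, \tag{B.2}$$

$$D_i(R_2)_{ii}=[J,R_2]_{ii}-(k-1)(R_1\,\partial J)_{ii}. \tag{B.3}$$

Put $t_{ij}=t_{ji}=(s_i-s_j)/(c_i-c_j)$, and let $\{i,j,l\}=\{1,2,3\}$. Equation (B.1) gives $(R_1)_{ij}=t_{ij}J_{ij}$. Equation (B.2) then gives

$$\begin{aligned}(c_i-c_j)(R_2)_{ij}={}&t_{ij}D_iJ_{ij}+ks_i\,\partial J_{ij}\\&-J_{ij}\big((R_1)_{jj}-(R_1)_{ii}\big)-(t_{lj}-t_{il})J_{il}J_{lj}.\end{aligned}$$

We insert this into $[J,R_2]_{ii}$ and use $D_j=D_i+(c_i-c_j)\partial$. The diagonal entries of $R_1$ cancel, and

$$\begin{aligned}J_{ij}(R_2)_{ji}-(R_2)_{ij}J_{ji}=-\frac1{c_i-c_j}\Big\{&t_{ij}D_i(J_{ij}J_{ji})+(s_i-s_j+ks_j)J_{ij}\,\partial J_{ji}+ks_iJ_{ji}\,\partial J_{ij}\\&+(t_{jl}-t_{il})(J_{ij}J_{jl}J_{li}-J_{il}J_{lj}J_{ji})\Big\}.\end{aligned}$$

The quotient $(t_{il}-t_{jl})/(c_i-c_j)$ is a second divided difference, so it is symmetric in all three indices. The cubic expression multiplying it changes sign under $j\leftrightarrow l$. The cubic terms therefore cancel in the sum over $j\ne i$.

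The last term of (B.3) is $-(k-1)\sum_{j\ne i}t_{ij}J_{ij}\,\partial J_{ji}$. Since

$$s_i-s_j+ks_j+(k-1)(s_i-s_j)=ks_i,$$

equation (B.3) becomes

$$D_i\Big[(R_2)_{ii}+\sum_{j\ne i}\frac{t_{ij}J_{ij}J_{ji}}{c_i-c_j}\Big]=-ks_i\,\partial\sum_{j\ne i}\frac{J_{ij}J_{ji}}{c_i-c_j}.$$

The bracket has weight at most 2. Taking $i=1$ and dividing by $-ks_1$ gives (3.6).
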